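\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[$p$-Laplace systems with natural growth]{Everywhere regularity for $p$-Laplace systems\\ with natural growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

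\begin{abstract}
We consider bounded weak solutions of $-\dv(A(x,u)|Du|^{p-2}Du)=f$ in domains of $\R^n$, where $p\ge2$, $A$ is a positive Lipschitz function and $|f|\le a|Du|^p+b$. We prove interior $C^{1,\alpha}$-estimates under the optimal size condition $a\|u\|_{L^\infty}<\inf A$ whenever $(p-2)(n-p)<p$. This covers every $p\ge2$ in dimensions $n\le5$, and $p\ge n-1$ in every dimension. No variational structure, stationarity or a priori continuity is assumed. The result is a counterpart, for degenerate systems, of the theorem of Wiegner and of Hildebrandt and Widman for $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the interior regularity of bounded weak solutions $u:\Omega\to\R^N$ to degenerate elliptic systems
\begin{equation}\label{sys}
-\dv\big(A(x,u)|Du|^{p-2}Du\big)=f\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, $N\ge1$ and $p\ge2$. The coefficient $A$ is a scalar Lipschitz function with $0<\lambda\le A\le\Lambda$. The right-hand side may depend on $x$, $u$ and $Du$ in any way, subject to the natural growth condition
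\begin{equation}\label{growth}
|f|\le a|Du|^p+b.
\end{equation}
Bounded solutions need not be continuous. If $p<n$, the map $x/|x|$ solves \eqref{sys} with $A=1$ and $f=|Du|^pu$. Thus the best that one can expect is regularity under the size condition
\begin{equation}\label{size}
|u|\le M,\qquad aM<\lambda.
\end{equation}

For $p=2$ this is a classical theorem, which holds for diagonal systems with measurable coefficients. After the work of Hildebrandt and Widman \cite{HW1}, the optimal result was obtained by Wiegner \cite{W1,W2} and by Hildebrandt and Widman \cite{HW2}. Caffarelli \cite{C} gave another proof, and \cite{HKW} contains the version for harmonic maps.

For $2<p<n$ much less is known. The case $A=1$, $f=0$ is Uhlenbeck's theorem \cite{U}. Under smallness conditions on $aM$ there is a partial regularity theory for general systems; see \cite{B} and its references. Fardoun and Regbaoui \cite{FR} proved that weakly $p$-harmonic maps with sufficiently small range are regular. The closest earlier work is that of Fuchs \cite{F}, who extended a theorem of Hildebrandt and Widman to degenerate variational inequalities, for solutions that satisfy an additional stationarity condition. We know of no everywhere regularity theorem for general weak solutions under \eqref{size} with $2<p<n$, even when $n=3$ and $A=1$. We prove one in Theorem~\ref{main}, whose simplest case reads as follows.

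\begin{theorem}\label{simple}
Let $p\ge2$ and
\begin{equation}\label{range}
(p-2)(n-p)<p.
\end{equation}
Let $u\in W^{1,p}(B_2;\R^N)$ be a weak solution of $-\dv(|Du|^{p-2}Du)=f$ in $B_2$, where $f$ satisfies \eqref{growth}. If $|u|\le M$ and $aM<1$, then $u\in C^{1,\alpha}(\overline B_1)$ and
\[
\|Du\|_{C^\alpha(\overline B_1)}\le C.
\]
Here $\alpha\in(0,1)$ depends only on $n,N,p$, and $C$ depends in addition on $a,b,M$.
\end{theorem}

Condition \eqref{range} holds for every $p\ge2$ when $n\le5$, so the problem is completely solved for $p\ge2$ in these dimensions. In any dimension it holds if $p\ge n-1$ or $p\le2+2/(n-2)$. The first case that we do not reach is $n=6$, $3\le p\le4$. We do not treat $1<p<2$.

The proofs for $p=2$ use that $|u-z|^2$ is a subsolution of a uniformly elliptic equation for all small $z\in\R^N$, and then apply Green's function estimates or the weak Harnack inequality. For $p>2$ these functions are still subsolutions, but the equation carries the weight $|Du|^{p-2}$. This weight is not controlled by the gradient of $|u-z|^2$, and no Harnack inequality is available for it. There is also no monotonicity formula, because $f$ is arbitrary.

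Our idea is to prove a strong maximum principle only for \emph{almost every} center $z$. A blow-up produces a map $u$ with values in a compact set $K$ such that, for each small $z$, the nonnegative function $v=\max_{y\in K}|y-z|^2-|u-z|^2$ has infimum zero in the interior. Averaging over $z$ bounds the quotient $|Du|/v$, suitably regularized, in $L^t$ for $t<1$. A Bochner identity improves this to an $L^n$-bound on balls where $u$ is regular. Condition \eqref{range} allows us to add up these local bounds near the singular set. An iteration on spheres then shows that $v$ vanishes on a set of positive measure. Since this happens for almost every $z$, the set $K$ has a corner, and the corner forces $u$ to be constant.

Several tools come from earlier work. The stepwise change of center in Lemma~\ref{epsreg} is that of \cite{W1,HW2,C}. The quotient $|Du|/v$ goes back to Cheng and Yau \cite{CY}, and integral estimates based on an improved Kato inequality go back to Schoen, Simon and Yau \cite{SSY}. Inequality \eqref{kato} is a variant of the Kato inequalities for $p$-harmonic maps in \cite{MM,GMM}. The radial cut-off functions in Lemma~\ref{density} are modelled on those of Bella and Sch\"affner \cite{BS}.

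\section{Systems with natural growth and main results}

\subsection{A class of solutions with one parameter}
Fix constants $0<\lambda\le\Lambda$, $a>0$, $a^*\ge0$ and $M>0$ satisfying Wiegner's condition
\begin{equation}\label{wiegner}
a^*<\lambda,\qquad a^*+aM<2\lambda.
\end{equation}
For $a^*=aM$ this is \eqref{size}. Unless stated otherwise, constants depend only on $n,N,p,\lambda,\Lambda,a,a^*$ and $M$. We write $B_r=B_r(0)$, $G=|Du|$ and
\[
E(u,B)=\fint_B|u-u_B|^p\,dx,\qquad u_B=\fint_Bu\,dx.
\]

\begin{definition}
Let $U\subset\R^n$ be open and $\mu\ge0$. A map $u\in W^{1,p}_{\rm loc}(U;\R^N)$ belongs to $\cS_\mu(U)$ if $|u|\le M$ and there are $A:U\times\R^N\to[\lambda,\Lambda]$ and a measurable $f:U\to\R^N$ such that
\begin{gather*}
|A(x,y)-A(x',y')|\le\Lambda\big(\mu|x-x'|+|y-y'|\big),\\
|f|\le aG^p+\mu^p,\qquad u\cdot f\le a^*G^p+\mu^p,
\end{gather*}
and
\[
\int_U A(x,u)G^{p-2}Du:D\varphi\,dx=\int_Uf\cdot\varphi\,dx
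\]
for all $\varphi\in W^{1,p}\cap L^\infty$ with compact support in $U$.
\end{definition}

The parameter $\mu$ records the effect of dilations. If $u\in\cS_\mu(B_{rR}(x_0))$, then $x\mapsto u(x_0+rx)$ belongs to $\cS_{\mu r}(B_R)$. Testing with $\varphi/A(x,u)$ shows that every $u\in\cS_\mu(U)$ satisfies
\begin{equation}\label{plap}
-\dv(G^{p-2}Du)=g,\qquad |g|\le C(G^p+\mu^p).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{main}
Let $p\ge2$, and assume \eqref{range} and \eqref{wiegner}. There are $\alpha=\alpha(n,N,p)\in(0,1)$ and $C>0$ such that if $u\in\cS_\mu(B_{2r}(x_0))$ and $\mu r\le1$, then
\[
r\|Du\|_{L^\infty(B_r(x_0))}+r^{1+\alpha}[Du]_{C^\alpha(B_r(x_0))}\le C.
\]
\end{theorem}

Letting $r\to\infty$ gives a Liouville theorem.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, every $u\in\cS_0(\R^n)$ is constant.
\end{corollary}

When $f=0$ we may take $a^*=0$ and $a=\lambda/M$, so no size condition remains.

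\begin{corollary}
Let $p\ge2$ satisfy \eqref{range}, and let $A$ be Lipschitz with $\lambda\le A\le\Lambda$. Then every bounded weak solution of $\dv(A(x,u)|Du|^{p-2}Du)=0$ is locally $C^{1,\alpha}$.
\end{corollary}

\begin{remark}
Section~\ref{elem} does not use \eqref{range}. For all $2\le p<n$, Lemma~\ref{epsreg} shows that a map in $\cS_\mu(U)$ is $C^{1,\alpha}$ near every point at which $r^{p-n}\int_{B_r(x)}G^p\to0$. Its singular set is therefore relatively closed and $\cH^{n-p}$-null. We do not know whether this set is always empty when \eqref{range} fails.
\end{remark}

\section{Some elementary estimates}\label{elem}

We shall use without further comment the standard iteration lemmas in \cite[Chapters 6 and 7]{G}. Fix $s_1\in(0,1]$ and $c_0>0$ such that
\begin{equation}\label{s1}
a^*+s_1aM\le\lambda-c_0,\qquad(1-s_1)aM\le\lambda-2c_0.
\end{equation}
If $a^*+aM<\lambda$ we can take $s_1=1$. Otherwise, by \eqref{wiegner}, we can take $s_1$ slightly smaller than $(\lambda-a^*)/(aM)$.

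A point $z\in\R^N$ is called \emph{admissible} for $u\in\cS_\mu(U)$ if $|z|\le M$ and
\[
(u-z)\cdot f\le(\lambda-c_0)G^p+(1+2M)\mu^p\quad\text{a.e. in }U.
\]
By \eqref{s1}, every point in the closure of
\[
Z:=\{z\in\R^N:\ |z|<s_1M\}
\]
is admissible. If $z$ is admissible, the test function $2(u-z)\psi$ gives
\begin{equation}\label{sub}
\int A(x,u)G^{p-2}\nabla|u-z|^2\cdot\nabla\psi+2c_0\int G^p\psi\le C\mu^p\int\psi
\end{equation}
for all nonnegative $\psi\in W^{1,p}\cap L^\infty$ with compact support in $U$.

\begin{lemma}\label{energy}
Let $z$ be admissible for $u\in\cS_\mu(U)$, let $k\in\R$ and $h=(|u-z|^2-k)_+$. For every Lipschitz $\phi\ge0$ with compact support in $U$,
\begin{align}
\int G^ph\phi^p&\le C\int h\big(|\nabla\phi|^p+\mu^p\phi^p\big),\label{en1}\\
\int G^{p-2}|\nabla h|^2\phi^2&\le C\int G^{p-2}h^2|\nabla\phi|^2+C\mu^p\int h\phi^2,\label{en2}\\
\int G^p\phi^p&\le C\int G^{p-1}\phi^{p-1}|\nabla\phi|+C\mu^p\int\phi^p.\label{en3}
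\end{align}
In particular, $\int G^p\phi^p\le C\int(|\nabla\phi|^p+\mu^p\phi^p)$.
\end{lemma}

\begin{proof}
Take $\psi=h\phi^p$, $\psi=h\phi^2$ and $\psi=\phi^p$ in \eqref{sub}. Then use $|\nabla|u-z|^2|\le4MG$ and Young's inequality.
\end{proof}

\begin{lemma}\label{dg}
For each $\eta>0$ there is $\nu_0>0$ with the following property. Let $\mu\le1$, let $z$ be admissible for $u\in\cS_\mu(B_2)$, and let $k\ge0$. If $|B_2\cap\{|u-z|^2>k\}|\le\nu_0$, then $|u-z|^2\le k+\eta$ a.e. in $B_1$.
\end{lemma}

\begin{proof}
Put $k_i=k+(1-2^{-i})\eta$, $r_i=1+2^{-i}$ and $X_i=|B_{r_i}\cap\{|u-z|^2>k_i\}|$. Let $\phi$ be a cut-off function supported in $B_{r_i}$, with $\phi=1$ on $B_{r_{i+1}}$ and $|\nabla\phi|\le2^{i+2}$. Let $h=(|u-z|^2-k_i)_+\le4M^2$ and $w=h^{1+1/p}\phi$. By \eqref{en1}, $\int|\nabla w|^p\le C2^{ip}X_i$, and hence $\int|\nabla w|\le C2^iX_i$. The Sobolev inequality in $W^{1,1}$ yields
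\[
(2^{-i-1}\eta)^{1+1/p}X_{i+1}^{(n-1)/n}\le C2^iX_i.
\]
Thus $X_i\to0$ if $X_0$ is small enough.
\end{proof}

The next lemma is well known in essence. We include the short argument.

\begin{lemma}\label{smallosc}
There are $\eta_0>0$ and $\alpha=\alpha(n,N,p)\in(0,1)$ such that if $\mu\le1$, $u\in\cS_\mu(B_2)$ and $|u-e|\le\eta_0$ for some $e\in\R^N$, then $\|Du\|_{C^\alpha(B_1)}\le C$.
\end{lemma}

\begin{proof}
Consider balls $B(r)=B_r(x_0)$ with $x_0\in B_{3/2}$ and $r\le1/4$. Let $\omega(r)$ be the diameter of the essential range of $u$ on $B(r)$, and let $\Psi(r)=\int_{B(r)}(G^p+1)$. Let $w$ minimize $\int_{B(r)}|Dw|^p$ with $w=u$ on $\partial B(r)$. Projection onto a convex set does not increase this energy, so $|u-w|\le\omega(r)$. Testing \eqref{plap} with $u-w$ gives
\[
\int_{B(r)}|Du-Dw|^p\le C\omega(r)\Psi(r).
\]
By Uhlenbeck's theorem \cite{U,GM}, there is $\beta_0=\beta_0(n,N,p)>0$ such that
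\[
\sup_{B(r/2)}|Dw|+r^{\beta_0}[Dw]_{C^{\beta_0}(B(r/2))}\le C\Big(\fint_{B(r)}|Dw|^p\Big)^{1/p}.
\]
Hence $\Psi(\varrho)\le C((\varrho/r)^n+\eta_0)\Psi(r)$ for $\varrho\le r$. Let $\e=\min\{1/8,\,p\beta_0/(8n)\}$. If $\eta_0$ is small, iteration and Lemma~\ref{energy} give $\Psi(r)\le Cr^{n-\e}$. By Morrey's lemma, $\omega(r)\le Cr^{1/2}$ when $x_0\in B_{5/4}$ and $r\le1/8$. For such balls and $\varrho=\frac12r^{1+1/(4n)}$ we obtain
\[
\fint_{B(\varrho)}|Du-(Du)_{B(\varrho)}|^p\le Cr^{-\e}\big[(\varrho/r)^{p\beta_0}+(r/\varrho)^nr^{1/2}\big]\le Cr^\e.
\]
Campanato's theorem completes the proof.
\end{proof}

\begin{lemma}\label{epsreg}
There are $\delta,\theta\in(0,1)$ such that if $\mu\le1$, $u\in\cS_\mu(B_1)$ and $E(u,B_1)\le\delta$, then $\|Du\|_{C^\alpha(B_\theta)}\le C$.
\end{lemma}

\begin{proof}
Let $e=u_{B_1}$ and $\eta=\min\{\eta_0,c_0/(2a)\}$. Choose $s_1\le s_2\le\dots\le s_J=1$ with $aM(s_{i+1}-s_i)\le c_0/2$. We claim that, for $\delta$ small,
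\begin{equation}\label{step}
|u-s_ie|\le(1-s_i)M+\eta\quad\text{a.e. in }B_{2^{-i}},\qquad i=1,\dots,J.
\end{equation}
Suppose that $s_ie$ is admissible in $B_{2^{1-i}}$, as is the case for $i=1$. The set where $|u-s_ie|>(1-s_i)M+\eta/2$ lies in $\{|u-e|>\eta/2\}$, which has measure at most $C\delta$. Thus \eqref{step} follows from Lemma~\ref{dg} after a dilation. If $i<J$, then \eqref{step} and \eqref{s1} give
\[
a|u-s_{i+1}e|\le(1-s_1)aM+c_0\le\lambda-c_0\quad\text{in }B_{2^{-i}},
\]
so $s_{i+1}e$ is admissible there. This proves the claim. For $i=J$ it says that $|u-e|\le\eta_0$ in $B_{2^{-J}}$, and Lemma~\ref{smallosc} applies.
\end{proof}

\section{Blowing up solutions}\label{blowup}

From now until the end of Subsection~\ref{subdensity} we assume that $2\le p<n$ and that \eqref{range} holds. We also fix a sequence $u_j\in\cS_{\mu_j}(B_8)$ with $\mu_j\to0$ and a compact set $K\subset\R^N$ such that
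\begin{equation}\label{stable}
\text{the essential ranges of $u_j$ on $B_1$ and on $B_8$ both converge to $K$}
\end{equation}
in the Hausdorff distance. By Lemma~\ref{energy} we may assume that $u_j\to u$ weakly in $W^{1,p}(B_7)$, strongly in $L^p(B_7)$ and almost everywhere. Then $u\in K$ a.e. We write $G=|Du|$ and $G_j=|Du_j|$. The goal is to show that $u$ is constant.

\subsection{The limit and its regular set}
For $z\in Z$ define
\[
v_z(y)=\max_{y'\in K}|y'-z|^2-|y-z|^2.
\]
This function is nonnegative for $y\in K$, and it is convex in $z$. Let $\cR$ be the open set of all $x\in B_6$ such that $E(u,B_r(x))<\delta$ for some $r\in(0,1]$. For $x\in\cR$ put
\[
\rho(x)=\sup\{r\in(0,1]:\ B_r(x)\subset\cR\text{ and }G\le1/r\text{ in }B_r(x)\},
\]
and put $\rho=0$ elsewhere. The function $\rho$ is $1$-Lipschitz.

\begin{lemma}\label{limit}
The following statements hold.
\begin{enumerate}
\item[(i)] $\essinf_{B_2}v_z(u)=0$ for every $z\in Z$.
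\item[(ii)] $|B_6\setminus\cR|=0$, $u_j\to u$ in $C^1_{\rm loc}(\cR)$, and $u\in\cS_0(\cR)$.
\item[(iii)] $\int_{B_5}\rho^{-p_1}\,dx<\infty$ for every $p_1<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H=\max_{y\in K}|y-z|^2$, and suppose that $v_z(u)\ge3\eta>0$ a.e. in $B_2$. Then $|B_2\cap\{|u_j-z|^2>H-2\eta\}|\to0$. By Lemma~\ref{dg}, $|u_j-z|^2\le H-\eta$ in $B_1$ for large $j$. This contradicts \eqref{stable}.

(ii) The set $\cR$ contains all $L^p$-Lebesgue points of $u$ in $B_6$. If $E(u,B_r(x))<\delta$, then Lemma~\ref{epsreg} bounds $u_j$ in $C^{1,\alpha}(B_{\theta r}(x))$ for large $j$. This gives the convergence in $C^1_{\rm loc}(\cR)$. Along a subsequence the coefficients $A_j$ converge locally uniformly, and $f_j$ converges weakly-$*$ in $L^\infty_{\rm loc}(\cR)$. The system and the structure conditions pass to the limit.

(iii) Let $x\in B_5$ and $r\le1$. If $E(u,B_r(x))<\delta$, then $u$ is $C^1$ in $B_{\theta r}(x)$ with $G\le C/r$, and so $\rho(x)\ge cr$. Hence $\rho(x)<cr$ implies $\int_{B_r(x)}G^p\ge c'r^{n-p}$, by Poincar\'e's inequality. Vitali's covering lemma now gives $|B_5\cap\{\rho<cr\}|\le Cr^p$.
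\end{proof}

\subsection{Caps of the range}
For $z\in Z$ and $l>0$ we define the cap of depth $l$ and its width by
\[
K(z,l)=\{y\in K:\ v_z(y)\le l\},\qquad d(z,l)=l+\diam K(z,l).
\]

\begin{lemma}\label{caps}
Let $z\in Z$, $l>0$, $v=v_z(u)$ and $h=(1-v/l)_+$. Then
\begin{equation}\label{vert}
\int|\nabla h|^p\phi^2\le C\int_{\{v\le l\}}(G/l)^{p-2}|\nabla\phi|^2
\end{equation}
for every Lipschitz $\phi\ge0$ supported in $B_5$, and
\begin{equation}\label{hor}
\int_{B_4\cap\{v\le l/2\}}G^p\le C\,d(z,l)^p\,\big|B_5\cap\{v\le l\}\big|.
\end{equation}
\end{lemma}

\begin{proof}
Let $h_j=(1-v_z(u_j)/l)_+$. These functions are uniformly bounded, and $l|\nabla h_j|\le CG_j$. By \eqref{en2},
\begin{equation}\label{vj}
\int G_j^{p-2}|\nabla h_j|^2\phi^2\le C\int G_j^{p-2}h_j^2|\nabla\phi|^2+o(1)
\end{equation}
as $j\to\infty$. By Lemma~\ref{limit}(ii), $G_j\to G$ a.e. in $B_6$. Since $G_j$ is bounded in $L^p$, it follows that $G_j^{p-2}h_j^2\to G^{p-2}h^2$ in $L^1(B_6)$. Thus \eqref{vj} implies \eqref{vert}.

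For \eqref{hor}, let $\phi$ be a cut-off function supported in $B_5$ with $\phi=1$ on $B_4$, and write $d=d(z,l)$. If $4ad\ge\lambda$, then \eqref{hor} follows from \eqref{en1} and Fatou's lemma. Suppose that $4ad<\lambda$, and fix $y_0\in K(z,l)$. By \eqref{stable}, $|u_j-y_0|\le2d$ a.e. on $\{h_j>0\}$ for large $j$. Test the system with $(u_j-y_0)h_j^2\phi^p$ and put $I_j=\int G_j^ph_j^2\phi^p$. The right-hand side contributes at most $\frac\lambda2I_j+o(1)$. Hence
\[
I_j\le Cd\int G_j^{p-1}\big(h_j|\nabla h_j|\phi^p+h_j^2\phi^{p-1}|\nabla\phi|\big)+o(1).
\]
Young's inequality, and \eqref{vj} with $\phi^{p/2}$ in place of $\phi$, give
\[
I_j\le Cd^2\int G_j^{p-2}h_j^2\phi^{p-2}|\nabla\phi|^2+Cd^p\int h_j^2|\nabla\phi|^p+o(1).
\]
One more use of Young's inequality yields $I_j\le Cd^p\int h_j^2|\nabla\phi|^p+o(1)$. Now let $j\to\infty$.
\end{proof}

The next lemma says that a given point lies in wide caps for only a few centers.

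\begin{lemma}\label{count}
Let $0<t<1$. For all $y\in K$ and $l>0$,
\[
\int_{\{z\in Z:\ v_z(y)\le l\}}\Big(\frac{d(z,l)}l\Big)^tdz\le C(t).
\]
\end{lemma}

\begin{proof}
The set $Z'=\{z\in Z:v_z(y)\le l\}$ is convex. Let $z\in Z'$ and suppose that $D:=\diam K(z,l)>0$. There is $y'\in K(z,l)$ with $|y'-y|\ge D/2$. For $s>0$ and $z'=z-s(y'-y)/|y'-y|$ we have
\[
|y'-z'|^2-|y-z'|^2=v_z(y)-v_z(y')+2s|y'-y|\ge sD-l.
\]
Thus $z'\notin Z'$ when $s>2l/D$. Consequently
\[
\frac{d(z,l)}l\le1+\frac2{\dist(z,\partial Z')}.
\]
Since $Z'$ is a convex subset of the ball $Z$, the points of $Z'$ within distance $s$ of $\partial Z'$ have measure at most $s\,\cH^{N-1}(\partial Z)$. The lemma follows because $t<1$.
\end{proof}

\section{Estimating gradients of the limit}

\subsection{An algebraic inequality}
Let $P$ be an $N\times n$ matrix with columns $P_i$ and $|P|=1$, where $|\cdot|$ is the Euclidean norm. Let $T=(T_{ij})$ with $T_{ij}=T_{ji}\in\R^N$, and let $\zeta\in\R^n$. Put
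\[
\xi_k=\sum_iP_i\cdot T_{ik},\qquad\cA=I+(p-2)P^{\mathsf T}P,\qquad R=\sum_iT_{ii}+(p-2)P\xi.
\]
Note that $|\xi|\le|T|$. For real parameters $q,m,L$ define
\[
Q=|T|^2+(p-2)|\xi|^2+\cA\xi\cdot\big((q-p)\xi+m\zeta\big)+L\,\zeta\cdot\big((q+2-p)\xi+(m+1)\zeta\big).
\]

\begin{lemma}\label{algebra}
There are $m>q>n-2$ and $L,c,C>0$, depending only on $n$ and $p$, such that
\[
Q\ge c\big(|T|^2+|\zeta|^2\big)-C|R|^2.
\]
\end{lemma}

\begin{proof}
Let $\beta=(p-1)/(n-1)$ and
\[
S_{ij}=\tfrac{1+\beta}2(P_i\xi_j+P_j\xi_i)-\beta\,\delta_{ij}P\xi.
\]
A direct computation gives
\begin{align*}
T:S&=(1+\beta)|\xi|^2+\beta(p-2)|P\xi|^2-\beta\,P\xi\cdot R,\\
|S|^2&=\tfrac{(1+\beta)^2}2\big(|\xi|^2+|P\xi|^2\big)+\big(n\beta^2-2\beta(1+\beta)\big)|P\xi|^2.
\end{align*}
Since $|T|^2\ge2\,T:S-|S|^2$, we obtain
\begin{equation}\label{kato}
|T|^2\ge\Big(2-\tfrac{(1-\beta)^2}2\Big)\big(|\xi|^2-|P\xi|^2\big)+\big(1+(p-1)\beta\big)|P\xi|^2-2|R||\xi|.
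\end{equation}
Use an orthonormal basis of eigenvectors of $P^{\mathsf T}P$, with eigenvalues $t_k\in[0,1]$. Then
\[
Q\ge\sum_k\big[(1-t_k)Q_0(\xi_k,\zeta_k)+t_kQ_1(\xi_k,\zeta_k)\big]-2|R||\xi|,
\]
where
\begin{align*}
Q_0(x,y)&=\Big(q-\tfrac{(1-\beta)^2}2\Big)x^2+\big(m+L(q+2-p)\big)xy+L(m+1)y^2,\\
Q_1(x,y)&=(p-1)(q+1-p+\beta)x^2+\big(m(p-1)+L(q+2-p)\big)xy+L(m+1)y^2.
\end{align*}

Let $q\ge n-2$ and $L=(p-1)q/(q+2-p)$, and suppose first that $m=q$. The form $Q_1$ is positive definite if and only if
\[
(q+1)(q+1-p+\beta)>q(q+2-p).
\]
This reduces to $\beta(q+1)>p-1$, that is, to $q>n-2$. The form $Q_0$ is positive definite if and only if
\begin{equation}\label{Q0}
4(p-1)(q+1)\Big(q-\tfrac{(1-\beta)^2}2\Big)>p^2q(q+2-p).
\end{equation}
At $q=n-2$ we have
\[
(q+1)\Big(q-\tfrac{(1-\beta)^2}2\Big)=(n-1)(n-2)-\frac{(n-p)^2}{2(n-1)}\ge(n-2)\big(n-\tfrac32\big).
\]
So \eqref{Q0} holds at $q=n-2$ provided that $4(p-1)(n-\frac32)>p^2(n-p)$, or equivalently
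\[
4(p-1)\big(p-\tfrac32\big)>(p-2)^2(n-p).
\]
By \eqref{range} the right-hand side is at most $p(p-2)$. The left-hand side exceeds this by $3p^2-8p+6>0$.

We can therefore fix $q$ slightly larger than $n-2$, and then $m$ slightly larger than $q$, so that both forms are positive definite. This gives $Q\ge c(|\xi|^2+|\zeta|^2)-C|R|^2$. Finally, $|T|^2\le Q+C(|\xi|^2+|\zeta|^2)$ by the definition of $Q$.
\end{proof}

\subsection{A reverse H\"older inequality}
Let $\gamma=m/q>1$. For $z\in Z$ and $\e>0$ define
\[
Y_{z,\e}=\frac{\e^{\gamma-1}\,G}{(v_z(u)+\e)^\gamma}.
\]

\begin{lemma}\label{reverse}
Let $0<t<1$. Suppose that $B_{2r}(x_0)\subset\cR$ and that $G\le1/r$ in this ball. Then
\[
\Big(\fint_{B_r(x_0)}Y_{z,\e}^n\Big)^{1/n}\le C(t)\Big(\fint_{B_{2r}(x_0)}Y_{z,\e}^t\Big)^{1/t},
\]
where $C(t)$ does not depend on $z$ or $\e$.
\end{lemma}

\begin{proof}
In $B_{2r}(x_0)$ the map $u$ is $C^1$ and satisfies \eqref{plap} with $|g|\le CG^p$. On the open set $U_+=B_{2r}(x_0)\cap\{G>0\}$ the system is locally uniformly elliptic with bounded right-hand side. Hence $u\in W^{2,2}_{\rm loc}(U_+)$, by difference quotients. On $U_+$ put
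\[
P=\frac{Du}G,\qquad T=\frac{D^2u}G,\qquad V=v_z(u)+\e,\qquad\zeta=-\frac{\nabla V}V,\qquad W=G^qV^{-m}.
\]
Then $\xi=\nabla\log G$ and $R=-G^{1-p}g$, so $|R|\le CG$.

The flux $\sigma_i=G^{p-2}\partial_iu$ satisfies $\partial_k\sigma_i=G^{p-1}(T_{ik}+(p-2)\xi_kP_i)$. Let $\eta\ge0$ be a bounded $W^{1,2}$ function with compact support in $U_+$. Two integrations by parts give
\[
\sum_{i,k}\int\partial_k\sigma_i\cdot\partial_i(\eta\,\partial_ku)=-\sum_k\int g\cdot\partial_k(\eta\,\partial_ku).
\]
Therefore
\begin{equation}\label{bochner}
\int G^p\Big[\eta\big(|T|^2+(p-2)|\xi|^2\big)+\cA\xi\cdot\nabla\eta\Big]\le C\int G^{p+1}\big(\eta|T|+|\nabla\eta|\big).
\end{equation}
Let $\psi$ be another such function. We use $\psi/A(x,u)$ in \eqref{sub}, with $\mu=0$. Since $\nabla|u-z|^2=V\zeta$ and $|\nabla[A(x,u)]|\le CG$, this gives
\begin{equation}\label{super}
\int G^{p-2}V\zeta\cdot\nabla\psi\le C\int G^{p-1}V|\zeta|\psi.
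\end{equation}

Let $\phi\ge0$ be Lipschitz with compact support in $B_{2r}(x_0)$. For $s>0$ let $\chi=\chi(G)=\min\{1,(G/s-1)_+\}$. Choose
\[
\eta=\chi G^{q-p}V^{-m}\phi^2,\qquad\psi=\chi G^{q+2-p}V^{-m-1}\phi^2,
\]
and add $L$ times \eqref{super} to \eqref{bochner}. The result is
\begin{multline*}
\int W\chi\phi^2Q+\int WG\chi'\phi^2\big(\cA\xi\cdot\xi+L\,\xi\cdot\zeta\big)\\
\le C\int W\chi\big(|T|+|\zeta|+G\big)\big(G\phi^2+\phi|\nabla\phi|\big)+C\int WG^2\chi'\phi^2|\xi|.
\end{multline*}
We have $\cA\ge I$ and $\chi'\ge0$. Lemma~\ref{algebra} and Young's inequality thus yield
\[
\int W\chi\phi^2\big(|T|^2+|\zeta|^2\big)\le C\int W\big(G^2\phi^2+|\nabla\phi|^2\big)+C\int WG\chi'\phi^2\big(|\zeta|^2+G^2\big).
\]
The last integrand vanishes unless $s\le G\le2s$. There $G\chi'\le2$, $W\le(2s)^q\e^{-m}$ and $|\zeta|\le Cs/\e$. So the last integral tends to zero as $s\to0$.

The function $F=G^{q/2}V^{-m/2}$ is continuous and bounded in $B_{2r}(x_0)$, and it vanishes outside $U_+$. On $U_+$ it satisfies $|\nabla F|\le CF(|T|+|\zeta|)$. Considering $(F-s)_+$ and letting $s\to0$, we find that $F\in W^{1,2}_{\rm loc}(B_{2r}(x_0))$ and
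\[
\int|\nabla F|^2\phi^2\le C\int F^2\big(|\nabla\phi|^2+r^{-2}\phi^2\big).
\]
Let $2^*=2n/(n-2)$. For $r\le r_1<r_2\le2r$, Sobolev's inequality gives
\[
\|F\|_{L^{2^*}(B_{r_1}(x_0))}\le\frac C{r_2-r_1}\|F\|_{L^2(B_{r_2}(x_0))}.
\]
Interpolate the last norm between the exponents $2t/q<2$ and $2^*$, and absorb in the usual way. We get
\[
\Big(\fint_{B_r(x_0)}F^{2^*}\Big)^{1/2^*}\le C(t)\Big(\fint_{B_{2r}(x_0)}F^{2t/q}\Big)^{q/(2t)}.
\]
Since $Y_{z,\e}=\e^{\gamma-1}F^{2/q}$ and $2^*q/2>n$, the lemma follows.
\end{proof}

\subsection{Summing the local estimates}
Fix an exponent $\tau$ with
\begin{equation}\label{tau}
\max\Big\{1,\ p-2,\ \frac{(p-2)(n-1)}p\Big\}<\tau<\min\Big\{n,\ \frac{n-1}{n-p}\Big\}.
\end{equation}
Such an exponent exists. Indeed, $(p-2)(n-1)/p<(n-1)/(n-p)$ is exactly \eqref{range}. The inequality $p-2<(n-1)/(n-p)$ follows from this if $p\le n-1$, and it is clear if $n-1<p<n$. The remaining comparisons are immediate.

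\begin{corollary}\label{mixed}
For almost every $z\in Z$,
\[
\liminf_{\e\to0}\int_2^3\|Y_{z,\e}\|_{L^\tau(\partial B_r)}\,dr<\infty.
\]
\end{corollary}

\begin{proof}
By \eqref{tau} we can choose $t\in(0,1)$ such that
\begin{equation}\label{t}
\frac{n-p+1}t\le1+\frac{n-1}\tau.
\end{equation}
Let $p_1=p(p-1)/(p-t)<p$ and $S(z,l)=B_5\cap\{v_z(u)\le l\}$. H\"older's inequality, \eqref{hor} and $\rho\le1$ give
\begin{align*}
\int_{B_4\cap S(z,l/2)}\Big(\frac Gl\Big)^t\rho^{1-p}
&\le C\Big(\frac{d(z,l)}l\Big)^t|S(z,l)|^{t/p}\Big(\int_{S(z,l)}\rho^{-p_1}\Big)^{1-t/p}\\
&\le C\Big(\frac{d(z,l)}l\Big)^t\int_{S(z,l)}\rho^{-p_1}.
\end{align*}
Integrate over $z\in Z$. By Fubini's theorem, Lemma~\ref{count} and Lemma~\ref{limit}(iii), the result is bounded independently of $l$.

Put $l_i=2^{i+1}\e$ for $i\ge0$. If $i$ is the smallest index with $v_z(u(x))\le l_i/2$, then
\[
Y_{z,\e}(x)\le C\,2^{-i(\gamma-1)}G(x)/l_i.
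\]
Since $\gamma>1$, summation over $i$ shows that
\begin{equation}\label{avg}
\sup_{\e>0}\int_ZI(z,\e)\,dz<\infty,\qquad\text{where }I(z,\e):=\int_{B_4}Y_{z,\e}^t\,\rho^{1-p}\,dx.
\end{equation}

By Vitali's lemma we can cover $\cR\cap B_3$ by balls $D_i=B_{r_i}(x_i)$, with $x_i\in\cR\cap B_3$ and $r_i=\rho(x_i)/4$, such that the balls $\frac15D_i$ are disjoint. On $2D_i\subset\cR\cap B_4$ we have $2r_i\le\rho\le6r_i$ and $G\le1/r_i$. In particular, the balls $2D_i$ have bounded overlap. Let $y_i=(\fint_{D_i}Y_{z,\e}^n)^{1/n}$. Lemma~\ref{reverse} gives
\[
\sum_ir_i^{n-p+1}y_i^t\le C\,I(z,\e).
\]
The spheres $\partial B_r$ that meet $D_i$ have radii in an interval of length at most $2r_i$. Using $1<\tau<n$, then \eqref{t}, and then $t<1$, we obtain
\begin{align*}
\int_2^3\|Y_{z,\e}\|_{L^\tau(\partial B_r)}\,dr
&\le\sum_i(2r_i)^{1-1/\tau}\|Y_{z,\e}\|_{L^\tau(D_i)}
\le C\sum_ir_i^{1+(n-1)/\tau}y_i\\
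&\le C\sum_ir_i^{(n-p+1)/t}y_i\le C\,I(z,\e)^{1/t}.
\end{align*}
The conclusion now follows from \eqref{avg} and Fatou's lemma.
\end{proof}

\section{Density estimates and everywhere regularity}

\subsection{The limit is constant}\label{subdensity}
We first turn the bound of Corollary~\ref{mixed} into a lower bound for the measure of a sublevel set.

\begin{lemma}\label{density}
For each $H\ge1$ there is $c(H)>0$ with the following property. If $z\in Z$, $\e>0$ and $\int_2^3\|Y_{z,\e}\|_{L^\tau(\partial B_r)}\,dr\le H$, then
\[
\big|B_3\cap\{v_z(u)\le\e\}\big|\ge c(H).
\]
\end{lemma}

\begin{proof}
Write $v=v_z(u)$. By \eqref{tau} there is $\nu\in(0,1)$ such that
\[
1-\frac p{n-1}\le\nu<1-\frac{p-2}\tau.
\]
The first inequality implies that $W^{1,p}(\partial B_r)$ embeds in $L^{p/\nu}(\partial B_r)$, uniformly for $2\le r\le3$. By the second, $1-(p-2)/\tau=\nu(1+\kappa)$ for some $\kappa>0$. For $i\ge0$ put
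\begin{gather*}
l_i=\tfrac12(1+2^{-i})\e,\qquad r_i=\tfrac12(5+2^{-i}),\\
m_i(r)=\cH^{n-1}\big(\partial B_r\cap\{v\le l_i\}\big),\qquad X_i=\int_2^{r_i}m_i(r)^\nu\,dr.
\end{gather*}

Fix $i$ and let $\Delta=r_i-r_{i+1}=2^{-i-2}$. Let $J$ be the set of radii $r\in(r_{i+1},r_i)$ for which
\[
m_i(r)^\nu\le4X_i/\Delta\qquad\text{and}\qquad\|Y_{z,\e}\|_{L^\tau(\partial B_r)}\le4H/\Delta.
\]
By Chebyshev's inequality, $|J|\ge\Delta/2$. Define $\phi(x)=|J\cap(|x|,\infty)|/|J|$. Then $\phi=1$ on $B_{r_{i+1}}$, $\phi=0$ outside $B_{r_i}$ and $|\nabla\phi|\le2/\Delta$. Moreover, $\nabla\phi=0$ at almost every $x$ with $|x|\notin J$.

Let $h=(1-v/l_i)_+$. On $\{v\le l_i\}$ we have $G/l_i\le CY_{z,\e}$. Apply Poincar\'e's inequality to $h\phi$, then \eqref{vert}, and then H\"older's inequality on each sphere with radius in $J$. Since $m_i\le Cm_i^{\nu(1+\kappa)}$, this gives
\begin{align*}
\int_{B_{r_{i+1}}}\big(|\nabla h|^p+h^p\big)
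&\le C\int_{\{v\le l_i\}}\big(Y_{z,\e}^{p-2}|\nabla\phi|^2+|\nabla\phi|^p\big)\\
&\le C^{i+1}H^{p-2}X_i^{1+\kappa}.
\end{align*}
On $\{v\le l_{i+1}\}$ we have $h\ge2^{-i-2}$. The Sobolev inequality on spheres gives
\[
m_{i+1}(r)^\nu\le C^{i+1}\int_{\partial B_r}\big(|\nabla h|^p+h^p\big)\quad\text{for a.e. }r\in(2,3).
\]
Combining these facts and enlarging $C$, we obtain
\[
X_{i+1}+\big|B_2\cap\{v\le\e/2\}\big|\le C^{i+1}H^{p-2}X_i^{1+\kappa}.
\]
If $X_0$ were smaller than a constant depending only on $H$ and the data, the right-hand side would tend to zero. Then $v>\e/2$ a.e. in $B_2$, contrary to Lemma~\ref{limit}(i). Hence $X_0$ is bounded below. Since $X_0\le|B_3\cap\{v\le\e\}|^\nu$, the lemma is proved.
\end{proof}

\begin{proposition}\label{const}
The limit $u$ is constant in $B_4$.
\end{proposition}

\begin{proof}
By Corollary~\ref{mixed} and Lemma~\ref{density}, the set $B_3\cap\{v_z(u)=0\}$ has positive measure for almost every $z\in Z$. The convex function $z\mapsto\max_{y\in K}(|y|^2-2z\cdot y)$ is differentiable almost everywhere, and each maximizer $y$ gives the subgradient $-2y$. Hence, for almost every $z$, the function $v_z$ has exactly one zero $e(z)$ in $K$, and $|B_3\cap\{u=e(z)\}|>0$.

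Only countably many values can be taken by $u$ on sets of positive measure. So there is $e\in K$ such that $|B_3\cap\{u=e\}|>0$ and the convex set $\{z\in Z:v_z(e)=0\}$ has positive measure. This set contains a closed ball, with center $z_0$ and radius $\eta>0$, say. For $y\in K\setminus\{e\}$ and $z=z_0-\eta(y-e)/|y-e|$ we have
\[
0\ge|y-z|^2-|e-z|^2=2\eta|y-e|-v_{z_0}(y).
\]
Therefore $v_{z_0}$ vanishes in $K$ only at $e$, and $d(z_0,l)\le(1+\eta^{-1})l$ for all $l>0$.

By \eqref{hor}, the functions $(1-2v_{z_0}(u)/l)_+$ are bounded in $W^{1,p}(B_4)$ as $l\to0$. They converge a.e. to the characteristic function of $\{u=e\}$, which thus belongs to $W^{1,p}(B_4)$. A characteristic function in this space is constant. Hence $u=e$ a.e. in $B_4$.
\end{proof}

\subsection{Interior gradient estimates}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
We claim that there is $r_0>0$ such that
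\begin{equation}\label{claim}
\text{for every $w\in\cS_1(B_1)$ there is $r\in[r_0,1]$ with $E(w,B_r)\le\delta$.}
\end{equation}

Suppose first that $p<n$ and that the claim fails. Then there are $w_j\in\cS_1(B_1)$ with $E(w_j,B_r)>\delta$ for all $r\in[8^{-2j},1]$. Let $K_{j,i}$ be the essential range of $w_j$ on $B_{8^{-i}}$. These compact subsets of $\{|y|\le M\}$ decrease with $i$. Suppose that the Hausdorff distance between $K_{j,i}$ and $K_{j,i+1}$ exceeds $\eta>0$ for all $j\le i<2j$. Choosing $y_i\in K_{j,i}$ with $\dist(y_i,K_{j,i+1})>\eta$, we get $j$ points that are $\eta$-separated. This is impossible for large $j$.

We can therefore choose $i_j\in[j,2j)$ so that the distance between $K_{j,i_j}$ and $K_{j,i_j+1}$ tends to zero. The maps $u_j(x)=w_j(8^{-i_j-1}x)$ belong to $\cS_{\mu_j}(B_8)$ with $\mu_j=8^{-j}$. By the Blaschke selection theorem, a subsequence satisfies \eqref{stable}. By Proposition~\ref{const}, a further subsequence converges to a constant in $L^p(B_4)$. This contradicts $E(u_j,B_1)>\delta$.

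Now let $p\ge n$. By Lemma~\ref{energy}, $\int_{B_{1/2}}|Dw|^p\le C$. So for each $j\ge1$ there is $r=2^{-i}$ with $j<i\le2j$ and $\int_{B_{2r}\setminus B_r}|Dw|^p\le C/j$. Apply \eqref{en3} to $x\mapsto w(rx)$, with a cut-off function equal to $1$ on $B_1$ and supported in $B_2$. Since $r^{p-n}\le1$, Poincar\'e's inequality gives
\[
E(w,B_r)\le Cr^{p-n}\int_{B_r}|Dw|^p\le Cj^{-(p-1)/p}+C2^{-jp}.
\]
For a fixed large $j$ this proves \eqref{claim}.

By \eqref{claim} and Lemma~\ref{epsreg}, every $w\in\cS_1(B_1)$ satisfies $\|Dw\|_{C^\alpha(B_{\theta r_0})}\le C$. Let $u$ be as in the theorem. For each $x_1\in B_r(x_0)$, the map $w(x)=u(x_1+rx)$ belongs to $\cS_1(B_1)$. Applying the last estimate to all these maps finishes the proof.
\end{proof}

It remains to deduce the statement given in the introduction.

\begin{proof}[\textbf{Proof of Theorem~\ref{simple}}]
Take $A=\lambda=\Lambda=1$, $a^*=aM$ and $\mu^p=b\max\{1,M\}$. Then \eqref{wiegner} holds and $u\in\cS_\mu(B_2)$. Apply Theorem~\ref{main} with $r=1/(2+\mu)$ at every point $x_0\in\overline B_1$.
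\end{proof}

\end{document}
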